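\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Str}{\operatorname{Str}^{rs}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Kindler's conjecture over finite fields]{Kindler's relative Gieseker conjecture over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F35, 14G17, 14G15, 14F10}

\keywords{Tame fundamental group, stratified bundle, regular singularity}

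\begin{abstract}
Let $f:Y\to X$ be any morphism of smooth varieties over a finite field. We prove that $f$ induces an isomorphism of the geometric tame fundamental groups if and only if $f^*$ is an equivalence between the categories of regular singular stratified bundles. The varieties need not be proper, $f$ need not be dominant, and resolution of singularities is not assumed. When $X$ has a good compactification, the equivalence also holds with coefficients in a complete local domain with finite residue field.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:Y\to X$ be a morphism of smooth connected varieties. Over $\mathbb C$, the theorem of Malcev and Grothendieck \cite{Gr} says that $f^*$ is an equivalence on regular singular flat connections once $f$ induces an isomorphism of \'etale fundamental groups. In characteristic $p>0$, flat connections are replaced by stratified bundles. For $Y$ projective and $X$ a point, the analogous statement is Gieseker's conjecture \cite{Gi}, now a theorem of Esnault and Mehta \cite{EM}. Esnault asked about arbitrary morphisms of projective varieties \cite[Question 3.2]{Es}. Kindler formulated the full analogue \cite[Conjecture 1.3]{Ki1}: over an algebraically closed field, $f$ induces an isomorphism of tame fundamental groups if and only if $f^*$ is an equivalence on regular singular stratified bundles.

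For projective varieties, Biswas, Kumar and Parameswaran \cite{BKP} treated finite generically smooth morphisms. Sun and Zhang \cite{SZ} and Langer \cite{La2} extended their result to surjective morphisms, and \cite{SZ} proves full faithfulness without surjectivity. For varieties that are not proper, the literature covers special situations, such as universal homeomorphisms, bundles of rank one under further hypotheses \cite{Ki1}, and the absolute case for homogeneous spaces \cite{Ba}.

We prove the conjectured statement over finite fields, with no restriction on the morphism, the rank or the exponents. Write $\Str(X)$ for the category of regular singular stratified bundles on $X$.

\begin{theorem}\label{main}
Let $f:Y\to X$ be a morphism of smooth, separated, geometrically connected schemes of finite type over a finite field $\kappa$. Let
$$\pi_1^{tame}(f)\,:\,\pi_1^{tame}(Y_{\kb})\longrightarrow\pi_1^{tame}(X_{\kb})$$
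be the induced homomorphism.
\begin{enumerate}
\item If $\pi_1^{tame}(f)$ is surjective, then $f^*:\Str(X)\to\Str(Y)$ is fully faithful, and for $E\in\Str(X)$ every subobject of $f^*E$ comes from a subobject of $E$.
\item The homomorphism $\pi_1^{tame}(f)$ is an isomorphism if and only if $f^*:\Str(X)\to\Str(Y)$ is an equivalence.
\end{enumerate}
\end{theorem}

Given a rational base point, this says that the homomorphism of Tannaka duals is faithfully flat in (1), and is an isomorphism in (2) \cite[Proposition 2.21]{DM}.

Grothendieck's theorem allows rings of coefficients, and so does the next one. The relative categories in it are defined in Section \ref{sec-R}.

\begin{theorem}\label{coeff}
In Theorem \ref{main}, assume that $\pi_1^{tame}(f)$ is an isomorphism and that $X$ has a good compactification. Let $R$ be a complete noetherian local domain containing $\kappa$, with finite residue field. Then
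$$f^*\,:\,\Str(X_R/R)\longrightarrow\Str(Y_R/R)$$
is an equivalence.
\end{theorem}

\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{coeff}, and let $k\supset\kappa$ be an uncountable algebraically closed field. Let $E$ be a regular singular stratified bundle on $Y_k$ that has a model over a noetherian local $\kappa$--subalgebra of $k$ with finite residue field. Then $E$ is the pullback of a regular singular stratified bundle on $X_k$.
\end{corollary}

The corollary applies to every $E$ with a model over a finitely generated ring. In characteristic zero every connection has such a model. A stratified bundle involves infinitely many coefficients and need not have one (see the discussion of \cite{BKP} in \cite[\S3]{La2}). So we do not settle Kindler's conjecture for all bundles over an algebraically closed field, nor Esnault's question for non-surjective morphisms.

On a projective variety over a finite field all stratified bundles have finite monodromy (compare \cite{LS}, \cite{BK}), so the content of Theorem \ref{main} lies in the open case. There the categories contain many objects of infinite monodromy, for instance the bundles $x^\alpha$, $\alpha\in\ZZ_p\setminus\mathbb Q$, on $\mathbb G_m$. Examples of higher rank come from reducing $p$--adic hypergeometric equations \cite{vdP}.

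The main ingredient is Proposition \ref{graph}. Together with Lemma \ref{limit}, it describes the regular singular bundles of a given rank, up to a Frobenius shift, as the limits of tame loops in a finite directed graph. The use of boundedness to produce Frobenius periodic bundles goes back to \cite{LS}, \cite{BK} and \cite{EM}. On an open variety, a periodic bundle obtained in this way can be wildly ramified. We show that it is tame if the eigenspace decompositions along the boundary recur together with the bundles. The other inputs are the local theory of Gieseker and Kindler, de Jong's equivariant alterations and Langer's boundedness theorem.

\section{Regular singular stratified bundles}

Let $\kappa$ be a finite field of characteristic $p$ with $q$ elements, and let $F$ denote the absolute $q$--th power Frobenius morphism. A variety is a smooth, separated, geometrically connected scheme of finite type over a field. Unless stated otherwise, this field is $\kappa$ or its algebraic closure $\kb$.

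A stratified bundle on a variety $X$ is an $\cO_X$--coherent $\cD_X$--module. By Katz's theorem \cite[Theorem 1.3]{Gi}, this is the same as a sequence $E=(E_n,\sigma_n)_{n\ge0}$ of vector bundles and isomorphisms $\sigma_n:F^*E_{n+1}\to E_n$. The map $e\mapsto F^{n*}e$ identifies $E_n$ with the subsheaf of $E_0$ killed by the divided derivatives $\partial_i^{(m)}$, $0<m<q^n$. The action of the operators of order less than $q^n$ depends only on $\sigma_0,\ldots,\sigma_{n-1}$. The \emph{shift} $E[n]=(E_{n+i},\sigma_{n+i})_{i\ge0}$ satisfies $F^{n*}E[n]\cong E$.

A \emph{good partial compactification} of $X$ is an open immersion into a variety $\ol X$ such that $D=\ol X\setminus X$ is a strict normal crossings divisor. It is a \emph{good compactification} if $\ol X$ is proper. Let $\cD(\log)$ be the sheaf of logarithmic differential operators on $\ol X$. If $x_1,\ldots,x_d$ are coordinates with $D=\{x_1\cdots x_l=0\}$, it is generated over $\cO_{\ol X}$ by the $\delta_i^{(m)}=x_i^m\partial_i^{(m)}$ for $i\le l$ and the $\partial_i^{(m)}$ for $i>l$. A \emph{logarithmic extension} of $E$ is a torsionfree coherent extension of $E_0$ to $\ol X$ that is stable under $\cD(\log)$. One exists if and only if there is a stable lattice at each generic point of $D$.

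A stratified bundle over an algebraically closed field is \emph{regular singular} if it has a logarithmic extension to every good partial compactification. One over $\kappa$ is regular singular if its base change to $\kb$ is. A finite \'etale cover is \emph{tame} if, over $\kb$, it is tamely ramified along every divisorial valuation. It is equivalent to ask that its pullback to every smooth curve be tame \cite[Theorem 4.4]{KS}. We use three results of Kindler.
\begin{itemize}
\item[(K1)] Regular singular bundles are closed under sums, tensor products, duals and subquotients \cite[Proposition 4.5]{Ki2}, and under pullback by any morphism of varieties \cite{Ki3}.
\item[(K2)] A stratified bundle with a logarithmic extension to a good compactification is regular singular \cite[Proposition 7.5]{Ki2}.
\item[(K3)] A stratified bundle trivialized by a finite \'etale cover is regular singular if and only if it is trivialized by a tame cover \cite[Theorem 1.1]{Ki2}.
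\end{itemize}

\subsection*{Weights and canonical extensions}
Let $O=\kb[[x_1,\ldots,x_d]]$, with maximal ideal $\fm$, and let $M$ be a stratified bundle over $O[1/x_1\cdots x_l]$. An element $v\in M_0$ has \emph{weight} $\alpha\in\ZZ_p^d$ if $\delta_i^{(m)}v=\binom{\alpha_i}{m}v$ for all $i\le d$ and all $m$. By the Leibniz rule, $x^av$ then has weight $\alpha+a$. For $\alpha\in\ZZ_p^l\times\{0\}$, having weight $\alpha$ means that $x^{-a}v\in M_n$ for all $n$ and all $a\in\ZZ^l$ with $a\equiv\alpha$ modulo $q^n$. Two rules follow.
\begin{itemize}
\item[(W1)] Suppose that $M_0$ has a basis $e_1,\ldots,e_r$ of weights $\beta_1,\ldots,\beta_r$. Then every vector of weight $\alpha$ is a $\kb$--linear combination of those $x^{\alpha-\beta_j}e_j$ for which $\alpha-\beta_j\in\ZZ^d$.
\item[(W2)] Let $h:O\to\kb[[y_1,\ldots,y_{d'}]]$ be a local homomorphism of $\kb$--algebras. Suppose that $h(x_i)=c_i\epsilon_iy^{b_i}$ for $i\le l$, where $c_i\in\kb^\times$, the series $\epsilon_i$ has constant term $1$, and $y^{b_i}$ is a monomial. If $v$ has weight $\alpha\in\ZZ_p^l\times\{0\}$, then $\prod_i\epsilon_i^{-\alpha_i}\cdot h(v)$ has weight $\sum_i\alpha_ib_i$ in the pullback of $M$.
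\end{itemize}
For (W1), compare coefficients. For (W2), note that $c_i$ is a $q^n$--th power, and that so is $\epsilon_i^{\alpha_i-a_i}$ when $a_i\equiv\alpha_i$ modulo $q^n$.

Let $\ol E_0$ be a logarithmic extension, and let $D_i=\{x_i=0\}$ be a component of $D$. The $\delta_i^{(m)}$ act linearly on $\ol E_0|_{D_i}$. They split it into summands on which they act by $\binom{\alpha}{m}$, for finitely many $\alpha\in\ZZ_p$. These $\alpha$ are the \emph{exponents} along $D_i$. The splitting does not depend on the coordinates \cite[Lemma 3.8]{Gi}.

Fix a set $T\subset\ZZ_p$ of representatives for $\ZZ_p/\ZZ$ that contains $\ZZ_{(p)}\cap[0,1)$. The next lemma is a form of the extension results in \cite[\S3]{Gi} and \cite[\S5]{Ki2}.

\begin{lemma}\label{canonical}
Suppose that $E$ has a logarithmic extension to $\ol X$. Then it has a unique locally free logarithmic extension $\ol E_0$ with exponents in $T$. The completed stalk of $\ol E_0$ at any $\kb$--point has a basis of weight vectors with weights in $T^l\times\{0\}$.
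\end{lemma}

\begin{proof}
By uniqueness and Galois descent we may work over $\kb$. Let $\Lambda_i$ be a stable lattice at the generic point of $D_i$. The inverse image in $\Lambda_i$ of the sum of all but one of the summands of $\Lambda_i/x_i\Lambda_i$ is again a stable lattice, in which the omitted exponent is raised by $1$. Starting from $x_i^{-N}\Lambda_i$ with $N$ large, we reach in this way a lattice with exponents in $T$. Let $\ol E_0$ be the reflexive extension defined by these lattices. It is logarithmic, and its exponents lie in $T$ because $\ol E_0|_{D_i}$ is torsionfree.

Let $\Lambda$ be a completed stalk of any such extension. The $\delta_i^{(m)}$, $i\le d$, generate the algebra of locally constant functions $\ZZ_p^d\to\FF_p$, and they preserve each $\fm^N\Lambda$. Hence each $\Lambda/\fm^N\Lambda$ is the direct sum of its weight spaces. By completeness, a basis of weight vectors of $\Lambda/\fm\Lambda$ lifts to weight vectors $e_j$ that generate $\Lambda$. Let $\beta$ be the weight of $e_j$. For $i\le l$ we have $\beta_i\in T$, since $e_j\notin x_i\Lambda$. For $i>l$ we have $\delta_i^{(m)}e_j\in\fm\Lambda$ for all $m\ge1$, so $\beta_i=0$.

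Thus two of the weights are either equal or incongruent modulo $\ZZ^d$. Suppose that $\sum_j g_je_j=0$, with $g_j=\sum_ag_{j,a}x^a$. The component of weight $\beta+a$ of this relation is $x^a\sum g_{j,a}e_j=0$, where the sum is over the $e_j$ of weight $\beta$. Since $\Lambda$ is torsionfree and the $e_j$ are independent modulo $\fm$, all the $g_{j,a}$ vanish. So the $e_j$ form a basis. By (W1), $\Lambda$ is the $O$--span of all vectors with weight in $T^l\times\{0\}$, which proves uniqueness.
\end{proof}

We call $\ol E_0$ the \emph{canonical extension}. Let $\ol E_n\subset\ol E_0$ be the subsheaf of sections that lie in $E_n$ over $X$, with $\cO_{\ol X}$ acting through $F^n$. For $\alpha\in\ZZ_p$ write
$$-\alpha=\sum_{n\ge0}d_n(\alpha)q^n,\quad 0\le d_n(\alpha)<q,\qquad a_n(\alpha)=\sum_{t<n}d_t(\alpha)q^t,$$
and use the same notation coordinatewise for weights. Let $e$ run through a basis as in Lemma \ref{canonical}, and let $\alpha$ denote the weight of $e$. The vectors $e^{(n)}=x^{a_n(\alpha)}e$ form a basis of the completed stalk of $\ol E_n$, and
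\begin{equation}\label{digits}
\sigma_n(F^*e^{(n+1)})\,=\,x^{d_n(\alpha)}\,e^{(n)}.
\end{equation}
In particular, $\ol E_n$ is a vector bundle and
\begin{equation}\label{incl}
F^*\ol E_{n+1}\,\subset\,\ol E_n\,\subset\,(F^*\ol E_{n+1})((q-1)D).
\end{equation}
For the stratified bundle $E[n]$, the vector $e^{(n)}$ has weight $(\alpha+a_n(\alpha))/q^n$. So $\ol E_n$ is a logarithmic extension of $E[n]$, and distinct exponents of $\ol E_0$ give distinct exponents of $\ol E_n$. It follows that shifts of regular singular bundles are regular singular.

The functors $E\mapsto\ol E_n$ are exact. Indeed, the weight spaces for the weights in $T^l\times\{0\}$ are left exact functors, and their dimensions add up to the rank.

\subsection*{Periodic bundles and Frobenius graphs}
An \emph{$m$--periodic bundle} is a stratified bundle $P$ with identifications $(P_{n+m},\sigma_{n+m})=(P_n,\sigma_n)$. Morphisms of $m$--periodic bundles are required to respect these identifications. Taking $F^m$--invariant sections gives an equivalence with the category of finite locally free modules over the \'etale sheaf of rings $\FF_{q^m}=\ker(F^m-1:\mathbb G_a\to\mathbb G_a)$ (\cite[Proposition 4.1.1]{Ka}, \cite{LS}). We call $P$ \emph{tame} if the finite \'etale cover representing this module is tame.

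A tame $m$--periodic bundle $P$ is regular singular by (K3). Its finite set of exponents modulo $\ZZ$ is stable under multiplication by $q^m$. So the exponents of a canonical extension $\ol P_0$ are rational, and lie in $[0,1)$. The same then holds for every $\ol P_n$. Hence $\ol P_n$ is the canonical extension of $P[n]$, and
\begin{equation}\label{perlat}
\ol P_{n+m}\,=\,\ol P_n .
\end{equation}

A \emph{Frobenius graph} on $X$ is a finite directed graph with a vector bundle $V_a$ on $X$ for each vertex $a$, and an isomorphism $F^*V_b\to V_a$ for each edge from $a$ to $b$. An infinite path defines a stratified bundle. A \emph{loop}, meaning a closed path of some length $m\ge1$, defines an $m$--periodic bundle. We identify a loop with the infinite path that repeats it, and call it tame if its periodic bundle is tame. A sequence of paths \emph{converges} if, for each $n$, the $n$--th edge is eventually constant.

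\begin{lemma}\label{poles}
Let $K$ be a discretely valued field of characteristic $p$. Let $(M_n,\sigma_n)$ and $(M'_n,\sigma'_n)$ be sequences of finite dimensional $K$--vector spaces with lattices, and with isomorphisms $\sigma_n:F^*M_{n+1}\to M_n$ and $\sigma'_n:F^*M'_{n+1}\to M'_n$. Suppose that these isomorphisms and their inverses have poles of order at most $c$. Let $\theta_n:M_n\to M'_n$ be compatible linear maps, with poles of order $\nu_n\ge0$. Then $\nu_n\le2c$ for all large $n$. If $(\nu_n)$ is periodic, this holds for all $n$.
\end{lemma}

\begin{proof}
From $F^*\theta_{n+1}=(\sigma'_n)^{-1}\theta_n\sigma_n$ we get $q\nu_{n+1}\le\nu_n+2c$. So the integers $\nu_n$ decrease strictly while they exceed $2c$, and they never exceed $2c$ afterwards.
\end{proof}

\begin{lemma}\label{finite}
Let $\Gamma$ and $\Gamma'$ be Frobenius graphs on a variety $X$ over $\kappa$. There is a finite set $\Theta$ of homomorphisms between their vertex bundles with the following property. If $(\theta_n)$ is a morphism from a path in $\Gamma$ to a path in $\Gamma'$, then $\theta_n\in\Theta$ for all large $n$. If it is a morphism of periodic bundles given by loops, then $\theta_n\in\Theta$ for all $n$.
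\end{lemma}

\begin{proof}
Choose a normal compactification of $X$ whose boundary is a divisor, and choose reflexive extensions of the vertex bundles. There are finitely many edges, so Lemma \ref{poles} applies with one constant $c$ at all boundary components. The homomorphisms with poles of order at most $2c$ form finite dimensional vector spaces over the finite field $\kappa$.
\end{proof}

\begin{lemma}\label{limit}
In a Frobenius graph, a limit of tame loops defines a regular singular stratified bundle.
\end{lemma}

\begin{proof}
Let $E$ be the limit. Work over $\kb$, at the generic point of a boundary component $\{s=0\}$ of a good partial compactification. Choose a lattice in each vertex bundle, and let $\Lambda$ be the one in $E_0$. Choose $c\ge q$ that bounds the poles of all edges and their inverses.

Let $P$ be a tame loop with the same initial vertex as $E$. Apply Lemma \ref{poles} to the identity of $P$, in both directions, using the chosen lattices on one side and the $\ol P_n$ on the other. By \eqref{incl} and \eqref{perlat} this gives $\Lambda\subset s^{-2c}\ol P_0\subset s^{-4c}\Lambda$. So $\cD(\log)\Lambda\subset s^{-4c}\Lambda$ for the stratification of $P$. Any given differential operator acts on $E_0$ as it does for some such $P$. Hence the inclusion holds for $E$ too, and $\cD(\log)\Lambda$ is a stable lattice.
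\end{proof}

The following converse is the heart of the paper. Its proof occupies Section \ref{sec-graph}.

\begin{proposition}\label{graph}
Let $X$ be a variety over $\kappa$. After $\kappa$ is replaced by any finite field containing a suitable finite extension of it, there is for every $r$ a Frobenius graph $\Gamma_r(X)$ with the following properties.
\begin{enumerate}
\item Every tame $m$--periodic bundle of rank $r$ is given by a loop of length $m$.
\item Every regular singular stratified bundle of rank $r$ has a shift that is given by an infinite path, with vertices $b_0,b_1,\ldots$, such that the following holds. For each $n$, and all sufficiently large $m$ with $b_{n+m}=b_n$, the part of the path from time $n$ to time $n+m$ is a tame loop.
\end{enumerate}
\end{proposition}

\section{The case of a finite field}

\begin{proof}[Proof of Theorem \ref{main}]
The tame covers of $X$ itself are classified by an extension of $\operatorname{Gal}(\kb/\kappa)$ by $\pi_1^{tame}(X_{\kb})$, and likewise for $Y$. Hence, if $\pi_1^{tame}(f)$ is surjective, then for a tame periodic bundle $P'$ on $X$, every periodic subbundle of $f^*P'$ comes from a periodic subbundle of $P'$. If $\pi_1^{tame}(f)$ is an isomorphism, then every tame $m$--periodic bundle on $Y$ is the pullback of one on $X$.

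Stratified bundles satisfy Galois descent. So in proving (1) and the direct implication in (2), we may enlarge $\kappa$ and assume that Proposition \ref{graph} holds for $X$ and $Y$. We may also replace bundles by their shifts, because $F^{n*}$ undoes a shift and commutes with $f^*$.

\medskip
\noindent\emph{Proof of (1).} Let $E\in\Str(X)$ have rank $r$, and let $\theta:M\hookrightarrow f^*E$ be a subobject of rank $r'$. It is regular singular by (K1). After a shift, $E$ and $M$ are given by paths in $\Gamma_r(X)$ and $\Gamma_{r'}(Y)$ as in Proposition \ref{graph}(2). Apply Lemma \ref{finite} to $\Gamma_{r'}(Y)$ and $f^*\Gamma_r(X)$. It shows that the triple formed by the two vertices at time $n$ and the map $\theta_n$ takes finitely many values. After another shift, the triple at time $0$ recurs at times $m_1<m_2<\cdots$.

Closing the two paths at time $m_j$ gives $m_j$--periodic bundles $E^j$ on $X$ and $M^j$ on $Y$, and a periodic embedding $M^j\hookrightarrow f^*E^j$. These loops converge to the paths of $E$ and $M$. For large $j$ the loop $E^j$ is tame. So there are a tame $m_j$--periodic bundle $Q^j$ on $X$ and periodic morphisms
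$$\iota^j:Q^j\hookrightarrow E^j,\qquad \tau^j:f^*Q^j\xrightarrow{\ \sim\ }M^j,$$
with $\theta_n\circ\tau^j_n=f^*\iota^j_n$ for $n\le m_j$.

By Proposition \ref{graph}(1), $Q^j$ is a loop in $\Gamma_{r'}(X)$. By Lemma \ref{finite}, the maps $\iota^j_n$ and $\tau^j_n$ lie in finite sets independent of $j$ and $n$. A diagonal argument gives a subsequence along which, for every $n$, the $n$--th edge of $Q^j$ and the maps $\iota^j_n$ and $\tau^j_n$ are eventually constant. In the limit we obtain a stratified bundle $Q$ on $X$, an embedding $\iota:Q\to E$, and an isomorphism $\tau:f^*Q\to M$ with $\theta\circ\tau=f^*\iota$. This proves the assertion about subobjects.

The functor $f^*$ is exact and preserves ranks, so it is faithful. The graph of a morphism $f^*E\to f^*E'$ is the pullback of a subobject $Q\subset E\oplus E'$. The projection $Q\to E$ becomes an isomorphism on $Y$, so it is an isomorphism. Hence the morphism comes from $X$.

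\medskip
\noindent\emph{Proof of (2).} Assume that $\pi_1^{tame}(f)$ is an isomorphism. By (1) it remains to prove essential surjectivity. Let $M\in\Str(Y)$ have rank $r$. After a shift, $M$ is given by a path as in Proposition \ref{graph}(2) that returns infinitely often to its first vertex. It is therefore a limit of tame loops $M^j$. There are tame periodic bundles $Q^j$ on $X$ and periodic isomorphisms $\tau^j:f^*Q^j\to M^j$.

Again the $Q^j$ are loops in $\Gamma_r(X)$, and the $\tau^j_n$ lie in one finite set. A subsequence converges to a stratified bundle $Q$ on $X$ together with an isomorphism $f^*Q\to M$. By Lemma \ref{limit}, $Q$ is regular singular.

Conversely, assume that $f^*$ is an equivalence. By (K3), the structure sheaf of a tame cover of $Y$ is a commutative algebra in $\Str(Y)$. It is therefore $f^*\mathcal A$ for a commutative algebra $\mathcal A$ in $\Str(X)$. The trace form $\mathcal A\to\mathcal A^\vee$ is a morphism of stratified bundles that becomes an isomorphism on $Y$, so $\mathcal A$ is \'etale. An \'etale algebra has exactly one stratification compatible with its multiplication, and homomorphisms of \'etale algebras respect it. By (K3), $\Spec\mathcal A$ is tame. Thus $f^*$ is an equivalence between the tame covers of $X$ and of $Y$. The resulting isomorphism of fundamental groups lies over $\operatorname{Gal}(\kb/\kappa)$, so $\pi_1^{tame}(f)$ is an isomorphism.
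\end{proof}

\section{The case of a complete local ring}\label{sec-R}

Let $X$ be a variety over $\kappa$, and let $R$ be a noetherian $\kappa$--algebra. A stratified bundle on $X_R/R$ is a sequence of vector bundles $E_n$ on $X_R$ with isomorphisms $(F\times{\rm id})^*E_{n+1}\to E_n$. Then $\cD_X$ acts $R$--linearly on $E_0$, and the morphisms are the maps of the bundles $E_0$ that commute with this action. For a perfect field $R$ we recover the stratified bundles on $X_R$.

By a \emph{chart} we mean an affine variety $\Spec B$ over $\kappa$ with \'etale coordinates, the first of which is called $s$, and with an open immersion $\Spec B[1/s]\to X$. We call $E$ \emph{regular singular} if, for every chart, the $B[1/s]\otimes R$--module $E_0$ is generated by a finitely generated $B\otimes R$--submodule stable under $\cD(\log)$. These bundles form the category $\Str(X_R/R)$. We note three properties.
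\begin{itemize}
\item[(a)] The condition is preserved by any base change $R\to R'$.
\item[(b)] It descends along an injection $R\subset R'$. Indeed, embed $E_0$ as a direct summand of a free module. The condition says that, for each section $e$, the coordinates of the sections $\partial e$ with $\partial\in\cD(\log)$ have bounded pole order along $s=0$.
\item[(c)] If $R$ is a finite ring, an object of $\Str(X_R/R)$ is an object of $\Str(X)$ with an action of $R$. Indeed, every divisorial valuation of $\kb(X)$ appears on the base change of a chart.
\end{itemize}
If $R$ is a domain and $X$ has a good compactification, then $f^*$ maps $\Str(X_R/R)$ to $\Str(Y_R/R)$. This follows from (a), (b), and from (K1) and (K2) applied over an algebraic closure of the fraction field of $R$.

Now let $(R,\fm)$ be a complete noetherian local $\kappa$--algebra with finite residue field. Put $R_j=R/\fm^j$, and write $E^j=E\otimes_RR_j$.

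\begin{lemma}\label{formal}
For $E,E'\in\Str(X_R/R)$, the natural map
$$\Hom(E,E')\longrightarrow\varprojlim_j\Hom_{R_j}(E^j,E'^j)$$
is bijective.
\end{lemma}

\begin{proof}
Put $H=E^\vee\otimes E'$. For an affine open $U\subset X$, the map $\cO(U)\otimes R\to\varprojlim\cO(U)\otimes R_j$ is injective. This gives injectivity, and by gluing it allows us to assume that $X$ is affine. Embed $H_0$ as a direct summand of a free module. Let $\theta^j$ be compatible horizontal sections of the $H^j_0$.

Take a chart and a stable finitely generated submodule $\Lambda$ that generates $H_0$ on it. The $\delta_1^{(m)}$ act linearly on the noetherian module $\Lambda/s\Lambda$, so they split it into finitely many eigenspaces. Let $c\ge0$ bound those exponents that are integers. Let $\Lambda^j$ be the image of $\Lambda$ in $H^j_0$, and let $\nu\ge0$ be minimal with $s^\nu\theta^j\in\Lambda^j$. If $\nu>0$, then $s^\nu\theta^j$ is a nonzero element of exponent $\nu$ in $\Lambda^j/s\Lambda^j$, which is a quotient of $\Lambda/s\Lambda$. Hence $\nu\le c$.

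So the coordinates of $\theta^j$ have poles of order bounded independently of $j$ along each boundary divisor of a normal compactification of $X$. They therefore lie in $W\otimes R_j$ for one finite dimensional subspace $W\subset\cO(X)$. Their limits lie in $W\otimes R$. By the injectivity noted above, they define a horizontal section of $H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff}]
Full faithfulness follows from Lemma \ref{formal}, property (c) and Theorem \ref{main}.

Let $E\in\Str(Y_R/R)$. By Theorem \ref{main}, there are $Q^j\in\Str(X)$ with actions of $R_j$, and compatible isomorphisms
$$f^*Q^j\cong E^j,\qquad Q^{j+1}\otimes_{R_{j+1}}R_j\cong Q^j.$$
The functor $N\mapsto Q^j\otimes_{R_j}N$ on finite $R_j$--modules is exact, because it becomes exact after applying $f^*$.

Let $\ol X$ be a good compactification, with boundary $D$. The functors $Q\mapsto\ol Q_n$ are exact and $\kappa$--linear. Hence $\ol Q{}^j_n$ is flat over $R_j$, and $\ol Q{}^{j+1}_n\otimes R_j\cong\ol Q{}^j_n$. Since $\ol Q{}^1_n$ is a vector bundle, each $\ol Q{}^j_n$ is a vector bundle on $\ol X_{R_j}$. By Grothendieck's existence theorem, these are the reductions of a vector bundle $\ol Q_n$ on $\ol X_R$. The two inclusions in \eqref{incl} algebraize as well. They give mutually inverse maps over $X_R$, so we obtain a stratified bundle $Q$ on $X_R/R$.

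The logarithmic operators of a given order map $\ol Q_0$ into $\ol Q_0(cD)$ for some $c$. The induced maps to $\ol Q_0(cD)/\ol Q_0$ vanish modulo every $\fm^j$, so they vanish. Thus $\ol Q_0$ is logarithmic, and $Q$ is regular singular by (K2), (K1) and (b). Finally, Lemma \ref{formal} for $Y$ lifts the isomorphisms $f^*Q^j\cong E^j$ and their inverses. Hence $f^*Q\cong E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $E_A$ be a model over the local ring $A\subset k$. It is regular singular by (K1) and (b). Let $R$ be the quotient of the completion of $A$ by a minimal prime. Since completion is flat, $A\to R$ is injective. Theorem \ref{coeff} gives $Q\in\Str(X_R/R)$ with $f^*Q\cong E_R$.

The model $E_A$ is defined over a countable subalgebra $A_0\subset A$. The bundle $Q$, its logarithmic extension and the isomorphism are defined over a countable subalgebra $R_0\subset R$ containing $A_0$. As $k$ is uncountable and algebraically closed, $A_0\hookrightarrow k$ extends to $R_0$. Base change along this extension gives the required bundle, which is regular singular by (K2).
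\end{proof}

\section{Proof of Proposition \ref{graph}}\label{sec-graph}

We may assume that $d=\dim X\ge1$. By de Jong's theorem \cite[Theorem 7.3]{dJ}, the following data exist over $\kb$:
\begin{itemize}
\item a variety $X'$ with a projective good compactification $\ol{X'}$, whose boundary is $D=\sum_iD_i$;
\item a finite group $G$ acting on $(\ol{X'},D)$, such that $gD_i$ is either equal to $D_i$ or disjoint from it, for all $g$ and $i$;
\item a proper, surjective, generically finite, $G$--invariant morphism $\varphi:X'\to X$, such that $\kb(X')^G$ is purely inseparable over $\kb(X)$.
\end{itemize}
Enlarge $\kappa$ so that these data and all the $D_i$ are defined over it.

For $E\in\Str(X)$ of rank $r$, we now write $\ol E_n$ for the bundles on $\ol{X'}$ attached to the canonical extension of $\varphi^*E$. They are $G$--equivariant by uniqueness. Number the distinct exponents of $\ol E_0$ along $D_i$ as $\alpha_{i1},\alpha_{i2},\ldots$, and put $d_{nij}=d_n(\alpha_{ij})$. Let
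$$\ol E_n|_{D_i}\,=\,\bigoplus_{j=1}^r L_{nij}$$
be the decomposition by the corresponding exponents of $\ol E_n$. For unused labels $j$ we put $L_{nij}=0$ and $d_{nij}=0$.

Let $v$ be a local section of $\ol E_{n+1}$ whose restriction to $D_i$ lies in $L_{n+1,i,j}$. Formally, $v$ is a combination of basis vectors $e^{(n+1)}$ with label $j$, plus a multiple of $x_i$. Since $d_{nij}<q$, formula \eqref{digits} gives
\begin{equation}\label{step}
x_i^{-d_{nij}}\sigma_n(F^*v)\in\ol E_n,\qquad \big(x_i^{-d_{nij}}\sigma_n(F^*v)\big)\big|_{D_i}\in L_{nij},
\end{equation}
and this restriction depends only on $v|_{D_i}$. We obtain an injection
\begin{equation}\label{Lmap}
F^*L_{n+1,i,j}\,\longrightarrow\,L_{nij}\otimes\cO(-d_{nij}D_i)
\end{equation}
whose cokernel is killed by the ideal of $q(D-D_i)$.

\subsection*{Finiteness}
A \emph{decorated bundle} of rank $r$ consists of a vector bundle $V$ of rank $r$ on $X$, an extension of $\varphi^*V$ to a vector bundle $\ol V$ on $\ol{X'}$, and decompositions $\ol V|_{D_i}=\bigoplus_{j=1}^rL_{ij}$. An isomorphism is an isomorphism of the bundles on $X$ that respects the extensions and the labelled summands.

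\begin{lemma}\label{bounded}
There is a finite set of decorated bundles of rank $r$ with the following property. For every $E\in\Str(X)$ of rank $r$ and all large $n$, the triple $(E_n,\ol E_n,L_{nij})$ is isomorphic to a member of the set.
\end{lemma}

\begin{proof}
Fix an ample divisor $H$ on $\ol{X'}$. Call a sequence of numbers attached to $E$ \emph{controlled} if, for large $n$, its absolute value is bounded by a constant independent of $E$. If $\lambda\ge2$ and $(y_n-\lambda y_{n+1})$ is controlled, then so is $(y_n)$.

By \eqref{incl}, we have $c_1(\ol E_n)-qc_1(\ol E_{n+1})=\sum_im_iD_i$ with $0\le m_i\le rq$. So the intersection number of $c_1(\ol E_n)$ with any fixed one-cycle is controlled. Also, $F^{n*}\ol E_n\subset\ol E_0$ gives $\mu_{\max}(\ol E_n)\le q^{-n}\mu_{\max}(\ol E_0)$, which is at most $1$ for large $n$.

Suppose that $d\ge2$, and measure degrees on $D_i$ by $H^{d-2}$. By \eqref{Lmap}, $\deg L_{nij}-q\deg L_{n+1,i,j}$ is controlled, and hence so is $\deg L_{nij}$. For integers $0\le t_i<q$, put
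$$W_t\,=\,\ol E_n\cap(F^*\ol E_{n+1})\Big(\sum_it_iD_i\Big).$$
Raising the $t_i$ one step at a time leads from $F^*\ol E_{n+1}$ to $\ol E_n$. Let $t'$ be obtained from $t$ by raising $t_i$ by one. By \eqref{digits}, $W_{t'}/W_t$ is a vector bundle on $D_i$, contained in
$$\bigoplus_{j\,:\,d_{nij}\ge t'_i}F^*L_{n+1,i,j}\otimes\cO\Big(\sum_ht'_hD_h\Big)$$
with cokernel killed by the ideal of $q(D-D_i)$. Its degree is therefore controlled. By Riemann--Roch for $D_i\subset\ol{X'}$, the sequence $(\ch_2(\ol E_n)-q^2\ch_2(\ol E_{n+1}))\cdot H^{d-2}$ is controlled. Hence so is $\ch_2(\ol E_n)\cdot H^{d-2}$.

Langer's theorem \cite[Theorem 4.4]{La1} says that reflexive sheaves form a bounded family if their $\mu_{\max}$ is bounded above and the three leading coefficients of their Hilbert polynomials (both coefficients if $d=1$) take finitely many values. So for large $n$ the $\ol E_n$ lie in a bounded family independent of $E$. They are then given by $\kappa$--points of finitely many Quot schemes, and fall into finitely many isomorphism classes. All Hom groups between coherent sheaves on $\ol{X'}$ are finite, so the $\ol E_n$ also fall into finitely many classes as $G$--equivariant bundles.

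It remains to pass from $X'$ to $X$. Let $\pi:X_1=\Spec_X(\varphi_*\cO_{X'})^G\to X$ be the natural map. It is finite and generically purely inseparable, and $X$ is normal. So there are an integer $e$ and a morphism $\psi:X\to X_1$ with $\pi\psi=F^e$ and $\psi\pi=F^e$. For a vector bundle $V$ on $X$, the projection formula gives $\pi^*V=(\varphi_*\varphi^*V)^G$. Hence an equivariant isomorphism $u:\varphi^*V\to\varphi^*V'$ descends to $X_1$. Applying $\psi^*$, we get an isomorphism $F^{e*}V\to F^{e*}V'$ on $X$ whose pullback to $X'$ is $F^{e*}u$.

Since $E_n\cong F^{e*}E_{n+e}$, it follows that the pairs $(E_n,\,F^{e*}\ol E_{n+e})$, for large $n$, fall into finitely many isomorphism classes. The inclusion $\ol E_n\to(F^{e*}\ol E_{n+e})(q^eD)$ lies in one of finitely many finite Hom groups. The $L_{nij}$ are the images of idempotents in the finite ring $\operatorname{End}(\ol E_n|_{D_i})$. This leaves finitely many possibilities for the triple.
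\end{proof}

Choose one representative for each class in Lemma \ref{bounded}. These are the vertices of $\Gamma_r(X)$. The edges from $(V,\ol V,L_{ij})$ to $(V',\ol{V'},L'_{ij})$ are the isomorphisms $F^*V'\to V$ whose pullback maps $F^*\ol{V'}$ into $\ol V$. There are finitely many of them.

Lemma \ref{bounded} and \eqref{perlat} give Proposition \ref{graph}(1). For $E\in\Str(X)$, identify each triple $(E_n,\ol E_n,L_{nij})$, for large $n$, with a vertex. This presents a shift of $E$ as a path. We have to show that its long closed segments are tame.

\subsection*{Tameness}
Fix $n$, and suppose that the vertices at times $n$ and $n+m$ agree. Let $P$ be the $m$--periodic bundle defined by this loop. It has the same underlying bundle $V=E_n$ as $E[n]$. Put $\ol V=\ol E_n$.

\begin{lemma}\label{logloop}
The bundle $\ol V$ is a logarithmic extension of $\varphi^*P$. If $m$ is large enough, it is the canonical extension.
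\end{lemma}

\begin{proof}
Repeat the extensions, the decompositions and the digits periodically along the loop, and write $d'_{tij}$ for the digit at step $t\ge0$. The identification of the two ends respects the labelled summands. Hence \eqref{step} and \eqref{Lmap} hold at every step of $P$.

Work at the generic point of $D_i$, where \eqref{Lmap} is an isomorphism. Given $N$, choose a basis of the lattice at step $N$ such that each member $v$ reduces into one of the summands, say the one with label $j$. Applying \eqref{step} $N$ times, we find that the vectors
$$x_i^{-a}\,F^{N*}v,\qquad a=\sum_{t<N}d'_{tij}q^t,$$
form a basis of $\ol V$. For the stratification of $\varphi^*P$, an operator of order less than $q^N$ acts on a multiple of $F^{N*}v$ through its coefficient. So the logarithmic operators of such order preserve $\ol V$ at the generic point of $D_i$. As $N$ and $i$ are arbitrary and $\ol V$ is locally free, $\ol V$ is a logarithmic extension. Its exponents along $D_i$ are
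$$-\sum_{t\ge0}d'_{tij}q^t\,=\,\frac{1}{q^m-1}\sum_{t<m}d_{n+t,i,j}\,q^t\ \in\ \ZZ_{(p)}\cap[0,1].$$
The digits of $-\alpha_{ij}$ are not eventually all equal to $q-1$, because $T$ contains no positive integer. So for large $m$ these exponents are less than $1$, and lie in $T$.
\end{proof}

The morphism $\varphi$ may be wildly ramified, so Lemma \ref{logloop} does not yet show that $P$ is tame on $X$. We deduce this by comparing the two stratifications of $V$.

\begin{lemma}\label{tame}
If $\ol V$ is the canonical extension of $\varphi^*P$, then $P$ is tame.
\end{lemma}

\begin{proof}
Work over $\kb$. Let $U\subset X$ be a dense open subset over which $G$ acts transitively on the geometric fibers of $\varphi$. Tameness of an \'etale cover depends only on its generic fiber, so it suffices to test it on curves in $U$. Let $K=\kb((t))$ be a completion of the function field of such a curve, and let $\xi\in U(K)$ be the corresponding point.

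Choose a finite normal extension $L=\kb((s))$ of $K$ over which $\xi$ lifts to $\xi'\in X'(L)$ and the \'etale sheaf attached to $P$ becomes constant. Let $S\subset V_\xi\otimes_KL$ be the $\kb$--span of the sections of this sheaf. Then $V_\xi\otimes_KL=S\otimes_{\kb}L$, and $S$ consists of vectors of weight zero for $P$. Let $w\in\operatorname{Aut}(L/K)$ have order a power of $p$. It acts on $V_\xi\otimes_KL$ through the second factor, and it preserves $S$. We must show that it acts trivially on $S$.

There is $g\in G$ with $w(\xi')=g\xi'$. The point $\xi'$ extends to $\Spec\kb[[s]]\to\ol{X'}$. Let $z$ be the image of the closed point; then $gz=z$. Pullback along $\xi'$ carries the action $g^*$ on the completed stalk of $\ol V$ at $z$ to the action of $w$. So the lattice $\Lambda=\xi'^*\ol V$ is stable under $w$, and $w$ acts on $\Lambda/s\Lambda=\ol V\otimes\kb(z)$ as $g^*$ does.

\smallskip
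\noindent\emph{Step 1: $g^*$ is the identity on $\ol V\otimes\kb(z)$.} In this step, weights refer to the stratification $E[n]$. This bundle is regular singular on $X$. By (K1) and Lemma \ref{canonical}, $V_\xi$ has a $K$--basis $v_1,\ldots,v_r$ of weights $\gamma_1,\ldots,\gamma_r$ with respect to $t$.

Write $t=c\,\epsilon\,s^b$, where $c\in\kb^\times$ and $\epsilon$ has constant term $1$, and write $w(s)=\eta s$. The series $\eta$ has constant term $1$, because the order of $w$ is a power of $p$. From $w(t)=t$ we get $w(\epsilon)=\epsilon\eta^{-b}$. By (W2), $\epsilon^{-\gamma_j}v_j$ has weight $b\gamma_j$ with respect to $s$. By (W1), every vector of weight $\beta$ in $V_\xi\otimes_KL$ is a $\kb$--linear combination of the vectors
$$s^{\beta-b\gamma_j}\,\epsilon^{-\gamma_j}\,v_j,\qquad\beta-b\gamma_j\in\ZZ.$$
The automorphism $w$ multiplies each of these by $\eta^{\beta-b\gamma_j}\eta^{b\gamma_j}=\eta^\beta$. So it multiplies every vector of weight $\beta$ by $\eta^\beta$.

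The completed stalk of $\ol V=\ol E_n$ at $z$ has the basis of weight vectors $e^{(n)}$. By (W2), $\Lambda$ also has a basis of weight vectors. Since $\eta^\beta\equiv1$ modulo $s$, we conclude that $w$ is the identity on $\Lambda/s\Lambda$.

\smallskip
\noindent\emph{Step 2: $w$ is the identity on $S$.} Now weights refer to the stratification $P$. By Lemma \ref{canonical}, the completed stalk of $\ol V$ at $z$ has a basis $e_1,\ldots,e_r$ with weights in $T^l\times\{0\}$. The element $g$ preserves the stratification $\varphi^*P$. It also preserves each component of $D$ through $z$, so $g^*x_i$ is a unit times $x_i$ for $i\le l$. By (W2), there are series $u_j$ with constant term $1$ such that $u_j\,g^*e_j$ has the same weight as $e_j$. By (W1) and the choice of $T$, this vector is a $\kb$--linear combination of $e_1,\ldots,e_r$. By Step 1, it equals $e_j$.

Hence $w$ preserves each of the lines $L\cdot\xi'^*e_j$. By (W2), such a line is spanned by a weight vector. By (W1), applied to a basis of $S$, that vector is a power of $s$ times an element of $S$. So $S$ is a direct sum of $\kb$--lines stable under $w$. A diagonalizable automorphism of $p$--power order in characteristic $p$ is the identity.
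\end{proof}

Lemmas \ref{logloop} and \ref{tame} give Proposition \ref{graph}(2), and the proof of the proposition is complete.

\end{document}
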